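\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smin}{s_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[The least singular value of a shifted Gaussian matrix]{The least singular value of a shifted\\Gaussian matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hu, Song and Wu recently found the order of $\E\smin(A+G)$ for every
real square matrix $A$, where $G$ has independent standard Gaussian
entries. We give a simpler proof of their theorem. The lower bound
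comes from Gordon's inequality, applied on a hemisphere instead of the
whole sphere. The upper bounds come from an interlacing property of
the expected characteristic polynomial, which also yields their
majorization theorem.
\end{abstract}
\maketitle

\section{Introduction}

Adding Gaussian noise to a square matrix keeps it away from the
singular matrices. Fix $A\in\R^{n\times n}$, and let the entries of
$G\in\R^{n\times n}$ be independent $N(0,1)$ variables. A theorem of
Sankar, Spielman and Teng \cite{SST} shows that $\smin(A+G)$ is
unlikely to be much smaller than $n^{-1/2}$, whatever $A$ is. For many
shifts it is far larger, and Tikhomirov
\cite[Section~5, Problem~3]{Tikhomirov} posed the problem of estimating
its mean in terms of the singular values of $A$.

Hu, Song and Wu \cite{HSW} solved this problem by means of the
polynomial
\[
 p_A(x)=\E\det(xI-B),\qquad B=(A+G)^\top(A+G).
\]
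Its coefficients go back to Shah and Khatri \cite{ShahKhatri}, and the
motion of its zeros as the variance of the noise grows was studied by
Marcus \cite{Marcus}. The zeros are simple and positive
(Lemma~\ref{lem:interlace}). We denote them by $r_1(A)<\dots<r_n(A)$
and put $\rho(A)=r_1(A)$.

Gordon's comparison inequality \cite{Gordon} is the standard tool for
bounding a least singular value from below. For a centered $N\times n$
Gaussian matrix it gives $\sqrt N-\sqrt n$
\cite[Theorem~5.32]{Vershynin}, which vanishes in the square case.
Accordingly, \cite{HSW} uses it only for sufficiently large shifts. The
other shifts are treated there by a change of measure, a comparison
theorem for eigenvalue diffusions, and a random projection from a
rectangular model. We show that Gordon's inequality covers every shift,
including $A=0$, and we also shorten the analysis of $p_A$. The result
is a new proof of the following statement.

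\begin{theorem}[{\cite[Theorem~1]{HSW}}]\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n$ and all
$A\in\R^{n\times n}$,
\begin{equation}\label{eq:root}
 c\sqrt{\rho(A)}\le\E\smin(A+G)\le\sqrt{\rho(A)}.
\end{equation}
Moreover, if $d_1\le\dots\le d_n$ are the singular values of $A$, then
up to absolute constants
\begin{equation}\label{eq:explicit}
 \E\smin(A+G)\asymp
 \tau^{-1/2}+\delta\min\Bigl\{d_1,\frac{\sqrt\delta}{v}\Bigr\}.
\end{equation}
Here $\tau$ is the positive solution of
$\tau^{-1}+\sum_i(d_i^2+\tau)^{-1}=1$,
\[
 \delta=\Bigl(1-\sum_{i=1}^n d_i^{-2}\Bigr)_+,\qquad
 v=\Bigl(\sum_{i=1}^n d_i^{-4}\Bigr)^{1/2},
\]
and the last term of \eqref{eq:explicit} is omitted when $d_1=0$.
\end{theorem}

The right-hand inequality in \eqref{eq:root} follows from the case
$k=1$ of the next result. Our argument gives every $k$ at no extra cost.

\begin{theorem}[{\cite[Theorem~2]{HSW}}]\label{thm:major}
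The eigenvalues $\lambda_1(B)\le\dots\le\lambda_n(B)$ satisfy
\[
 \E\sum_{i=1}^k\lambda_i(B)\le\sum_{i=1}^k r_i(A)
 \qquad(1\le k\le n),
\]
and the two sides agree when $k=n$.
\end{theorem}

\subsection*{Outline of the proof}
The law of $G$ is orthogonally invariant, so we may replace $A$ by
$D=\diag(d_1,\dots,d_n)$. Put $a_i=d_i^2$, $\rho=\rho(D)$, and
\[
 \psi(\lambda)=1-\sum_{i=1}^n\frac1{a_i-\lambda}\quad(\lambda<a_1),
 \qquad
 \sigma=\sup_{0<\lambda<a_1}\sqrt\lambda\,\psi(\lambda)_+,
\]
with $\sigma=0$ if $a_1=0$. The function $\psi$ is decreasing, and
$\psi(-\tau)=1/\tau$. We prove the chain
\begin{equation}\label{eq:chain}
 c'\max\{\tau^{-1/2},\sigma\}\le\E\smin(D+G)\le\sqrt\rho
 \le14\max\{\tau^{-1/2},\sigma\},
\end{equation}
where $c'>0$ is absolute. A few lines then identify $\sigma$ with the
last term of \eqref{eq:explicit}, up to a factor of $3$. The constants
are not optimized, and our $c$ is smaller than that of \cite{HSW}.

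For the middle inequality we keep the plan of \cite{HSW}, which is to
turn the zeros into a supermartingale along matrix Brownian motion.
We find its drift by substituting the factored polynomial into the heat
equation. The sign of the drift then follows because the zeros increase
with each $a_i$. This avoids the eigenvalue generator, the differential
equations for the zeros, and the concavity lemma of \cite{HSW}.
Monotonicity and real-rootedness both come from one short interlacing
induction.

For the last inequality we evaluate a logarithmic derivative at
$x=\rho/2$. Interlacing produces a point $\lambda$ at which $\psi$ is
large, and this point bounds $\rho$. The step is a one-sided, finite-$n$
analogue of the equation for the limiting spectrum of
information-plus-noise matrices \cite{DS}. It replaces the moment
estimates in \cite[Section~4]{HSW}.

For the first inequality, observe that $\norm{(D+G)y}$ is even in $y$,
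so it is enough to minimize it over $y_1\ge0$. Gordon's auxiliary
function $\norm{Dy+g}+\ip hy$ is not even, and the restriction raises
its minimum. For example, let $D=0$ and $n\ge2$. The minimum over the
sphere is $\norm g-\norm h$, which has mean zero. On the hemisphere the
coordinate $h_1$ drops out of this expression whenever it is positive,
and the mean becomes of order $n^{-1/2}$. For general $D$ we combine
this observation with two devices from \cite[Section~4]{HSW}: the
symmetrization $(g,h)\mapsto(h,-g)$, and the quadratic forms of
$(D^2-\lambda I)^{-1}$. Allowing $\lambda$ to be negative gives the term
$\tau^{-1/2}$.

Sections~\ref{sec:poly}, \ref{sec:zero} and \ref{sec:lower} prove the
middle, last and first inequalities of \eqref{eq:chain}, respectively.
The only substantial results we quote are It\^o's formula and Gordon's
inequality.

\section{Interlacing and majorization}\label{sec:poly}

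Let $X=D+G$ and $P(x)=\E\det(X^\top X-xI)=(-1)^np_D(x)$. The order of
the $a_i$ plays no role in this section. By the Cauchy--Binet formula,
\[
 P(x)=\sum_{|I|=|J|}(-x)^{n-|I|}\,\E(\det X_{IJ})^2 .
\]
When a squared minor is expanded, the product of two different
permutation terms contains some off-diagonal entry exactly once, and so
has mean zero. This is the argument of Godsil and Gutman \cite{GG}. It
gives
\[
 P(x)=\sum_M(-x)^{n-|M|}\prod_{(i,j)\in M}(1+a_i\mathbf 1_{\{i=j\}}),
\]
where $M$ runs over the sets of positions with no two in the same row or
column. Collecting the monomials $a^S=\prod_{i\in S}a_i$, we recover the
formula of \cite{ShahKhatri}:
\begin{equation}\label{eq:laguerre}
 P=\sum_{S\subset\{1,\dots,n\}}a^S\,\ell_{n-|S|},\qquad
 \ell_k(x)=\sum_{m=0}^k\binom km^{\!2}m!\,(-x)^{k-m}.
\end{equation}
In particular, $P(0)>0$ and the leading term of $P$ is $(-x)^n$.

The polynomial $\ell_k$ is $k!$ times the $k$th Laguerre polynomial. It
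satisfies the following classical identities, which can be checked by
comparing coefficients:
\begin{gather*}
 \ell_{k+1}=(k+1-x)\ell_k+x\ell_k',\qquad
 e^{-x}\ell_{k+1}=-\bigl(x(e^{-x}\ell_k)'\bigr)',\\
 \ell_k'=k(\ell_{k-1}'-\ell_{k-1}).
\end{gather*}
Write $P_j=\partial_{a_j}P$ and $P_{ij}=\partial_{a_i}P_j$. By
\eqref{eq:laguerre}, $P_j$ is the polynomial attached to the list $a$
with $a_j$ deleted, and
$P=a_jP_j+\sum_{S\not\ni j}a^S\ell_{n-|S|}$.
Set $F=e^{-x}P$ and $F_j=e^{-x}P_j$. Applied term by term, the three
identities become
\begin{align}
 P&=(a_j+n-x)P_j+xP_j'-\sum_{i\ne j}a_iP_{ij},\label{eq:rec}\\
 F&=a_jF_j-(xF_j')',\label{eq:raise}\\
 F+F'&=\sum_{j=1}^nF_j'.\label{eq:sum}
\end{align}
For \eqref{eq:rec} we used that $\sum_ia_i\partial_{a_i}$ multiplies
$a^S$ by $|S|$. For \eqref{eq:sum} we used that $S$ omits exactly
$n-|S|$ indices $j$.

The next proof is the sign-change induction familiar from orthogonal
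polynomials and matching polynomials \cite{HL}.

\begin{lemma}\label{lem:interlace}
For every $a\in[0,\infty)^n$, the polynomial $P$ has $n$ simple positive
zeros $r_1<\dots<r_n$. For each $j$, the zeros
$\gamma_1<\dots<\gamma_{n-1}$ of $P_j$ satisfy $r_k<\gamma_k<r_{k+1}$.
Moreover, $\partial_{a_j}r_k>0$ for all $j$ and $k$.
\end{lemma}

\begin{proof}
If $n=1$, then $P=a_1+1-x$ and $P_1=1$. Let $n\ge2$, and apply the
induction hypothesis to $P_j$. Since $P_j$ and $P_{ij}$ are positive at
$0$, the sign of $P_j'(\gamma_k)$ is $(-1)^k$ and that of
$P_{ij}(\gamma_k)$ is $(-1)^{k-1}$. By \eqref{eq:rec}, the sign of
$P(\gamma_k)$ is $(-1)^k$. Also $P(0)>0$, and $P$ has sign $(-1)^n$ near
$+\infty$. Hence $P$ vanishes in each of the $n$ intervals into which
the $\gamma_k$ divide $(0,\infty)$. Finally,
$\partial_{a_j}r_k=-P_j(r_k)/P'(r_k)$, and $P_j(r_k)$ and $P'(r_k)$ have
signs $(-1)^{k-1}$ and $(-1)^k$.
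\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:major}]
Let $W_t$ be a standard Brownian motion in $\R^{n\times n}$, and
consider
\begin{equation}\label{eq:factor}
 \E\det\bigl((A+W_t)^\top(A+W_t)-xI\bigr)
 =\prod_{i=1}^n\bigl(r_i(t,A)-x\bigr).
\end{equation}
Here $r_i(t,A)=t\,r_i(A/\sqrt t)$ for $t>0$, and
$r_i(0,A)=\lambda_i(A^\top A)$. The left side is a polynomial in
$(t,A,x)$. Its ordered zeros are therefore continuous for $t\ge0$, and
they are smooth for $t>0$ because they are simple.

For each $x$, the left side of \eqref{eq:factor} is annihilated by the
heat operator $\mathcal H=\partial_t-\frac12\Delta_A$. By the product
rule,
\[
 \sum_i(\mathcal Hr_i)\prod_{l\ne i}(r_l-x)
 =\sum_{i<m}\ip{\nabla r_i}{\nabla r_m}\prod_{l\ne i,m}(r_l-x)
 \qquad(t>0),
\]
where the gradients are taken in $A$ for the Frobenius inner product.
Setting $x=r_i$ gives
\begin{equation}\label{eq:heat}
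 \mathcal Hr_i=\sum_{m\ne i}\frac{\ip{\nabla r_i}{\nabla r_m}}{r_m-r_i}.
\end{equation}

The numerators are nonnegative. By orthogonal invariance it suffices to
check this at $A=D$. Conjugation by a diagonal matrix of signs fixes $D$
and preserves $r_i$, so $\nabla r_i(t,D)$ is diagonal. Its diagonal
entries are nonnegative by Lemma~\ref{lem:interlace}, as required.

Let $f=r_1+\dots+r_k$, and sum \eqref{eq:heat} over $i\le k$. The terms
with $m\le k$ cancel in pairs, and the others are nonnegative. Thus
$\mathcal Hf\ge0$. By It\^o's formula, $f(1-s,A+W_s)$ is a nonnegative
local supermartingale on $0\le s<1$, so its mean is at most $f(1,A)$.
Letting $s\uparrow1$ and using Fatou's lemma, we obtain
$\E f(0,A+W_1)\le f(1,A)$, which is the asserted inequality. Equality
for $k=n$ is read from the coefficient of $x^{n-1}$ in the definition
of $p_A$.
\end{proof}

Since $\smin(A+G)^2=\lambda_1(B)$, Jensen's inequality now gives
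\begin{equation}\label{eq:upper}
 \E\smin(A+G)\le\sqrt{\rho(A)}.
\end{equation}

\section{An estimate for the smallest zero}\label{sec:zero}

\begin{proposition}\label{prop:zero}
We have $\sqrt\rho\le\max\{14\tau^{-1/2},2\sigma\}$.
\end{proposition}

\begin{proof}
Fix $j$. The function $F_j$ vanishes at $\gamma_1,\dots,\gamma_{n-1}$
and at $+\infty$, and $e^xF_j'$ is a polynomial of degree $n-1$. By
Rolle's theorem and Lemma~\ref{lem:interlace}, the zeros
$\xi_1<\dots<\xi_{n-1}$ of this polynomial satisfy
\begin{equation}\label{eq:xi}
 r_k<\xi_k<r_{k+2},\qquad\text{where } r_{n+1}=\infty.
\end{equation}
On $(0,\rho)$ both $F'$ and $F_j'$ are negative. Define there
\[
 \mu=-\frac{F'}F=1+\sum_{k=1}^n\frac1{r_k-x},\qquad
 \nu=-\frac{F_j''}{F_j'}=1+\sum_{k=1}^{n-1}\frac1{\xi_k-x}.
\]
Differentiating \eqref{eq:raise} gives $F'=a_jF_j'-2F_j''-xF_j'''$, that
is,
\[
 \frac{F'}{F_j'}=a_j+2\nu+x\nu'-x\nu^2.
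\]

Now take $x=\rho/2$. Each fraction $1/(r_k-x)$ or $1/(\xi_k-x)$ is then
at most $1/x$. Hence $x\nu'\le\nu$, and \eqref{eq:xi} gives
$0\le\mu-\nu\le2/x$. In particular,
$x\nu^2\ge x\mu^2-2x\mu(\mu-\nu)\ge x\mu^2-4\mu$. Therefore
\[
 0<\frac{F'}{F_j'}\le a_j-\lambda,
 \qquad\text{where }\lambda=x\mu^2-7\mu.
\]
The number $\lambda$ does not depend on $j$. So $\lambda<a_1$, and
\eqref{eq:sum} yields
\[
 \psi(\lambda)\ge1-\sum_{j=1}^n\frac{F_j'}{F'}=-\frac F{F'}=\frac1\mu.
\]

If $x\mu\ge14$, then $\lambda\ge x\mu^2/2=\rho\mu^2/4$, and so
$\sigma\ge\sqrt\lambda\,\psi(\lambda)\ge\sqrt\rho/2$. Suppose instead
that $x\mu<14$. We have $\psi(-7\mu)\ge\psi(\lambda)>1/(7\mu)$. Since
$\psi(-u)-1/u$ increases with $u>0$ and vanishes at $u=\tau$, it follows
that $7\mu>\tau$. Thus $\rho=2x<28/\mu<196/\tau$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We use Gordon's inequality in the following form
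\cite[Theorem~1.1]{Gordon}; see also \cite[Theorem~A.1]{TOH}. Let
$U_{y,u}$ and $V_{y,u}$ be finite centered Gaussian arrays with
\[
 \E U_{y,u}U_{y',u'}\ge\E V_{y,u}V_{y',u'},
\]
and with equality whenever $y=y'$. Then, for any real numbers $b_{y,u}$,
the variable $\min_y\max_u(U_{y,u}+b_{y,u})$ stochastically dominates
$\min_y\max_u(V_{y,u}+b_{y,u})$. By approximation, the same is true for
continuous processes on compact index sets.

Let $g,h\in\R^n$ and $\zeta\in\R$ be standard Gaussian, with
$G,g,h,\zeta$ independent. For unit vectors $y,u$ take
\[
 U_{y,u}=\ip u{Gy}+\zeta,\qquad V_{y,u}=\ip gu+\ip hy,\qquad
 b_{y,u}=\ip u{Dy}.
\]
The two covariances differ by $(1-\ip y{y'})(1-\ip u{u'})$, so the
hypothesis holds. Let $u$ range over the sphere and $y$ over one of the
hemispheres $\pm y_1\ge0$. On either hemisphere the minimum of
$\norm{(D+G)y}$ is $\smin(D+G)$. Hence, with
\[
 \Phi_\pm(g,h)=\min_{\norm y=1,\ \pm y_1\ge0}
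 \bigl(\norm{Dy+g}+\ip hy\bigr),
\]
we have $\E\smin(D+G)\ge\E\Phi_\pm(g,h)$. The pair $(h,-g)$ has the same
law as $(g,h)$, and therefore
\begin{equation}\label{eq:gordon}
 2\,\E\smin(D+G)\ge\E\Gamma_\pm,\qquad
 \Gamma_\pm=\Phi_+(g,h)+\Phi_\pm(h,-g).
\end{equation}
The following deterministic lemma writes $\Gamma_\pm$ as a sum of
squares.

\begin{lemma}\label{lem:squares}
Let $y,z$ be unit vectors for which $\alpha=\norm{Dy+g}$ and
$\beta=\norm{Dz+h}$ are positive, and put
$\Gamma=\alpha+\ip hy+\beta-\ip gz$. Then
\begin{equation}\label{eq:squares}
 \Gamma=\frac{\norm{Dy-\alpha z+g}^2}{2\alpha}
 +\frac{\norm{Dz+\beta y+h}^2}{2\beta}.
\end{equation}
Suppose also that $\lambda<a_1$, that $\psi(\lambda)>0$, and that
$R=(D^2-\lambda I)^{-1}$ satisfies $g^\top Rg\le\tr R$ and
$h^\top Rh\le\tr R$. Then
\begin{equation}\label{eq:psi}
 \Gamma\ge\psi(\lambda)\,\frac{\alpha\beta+\lambda}{\sqrt{\alpha\beta}}.
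\end{equation}
\end{lemma}

\begin{proof}
The two terms on the right of \eqref{eq:squares} equal
$\alpha-\ip z{Dy+g}$ and $\beta+\ip y{Dz+h}$. Their sum is $\Gamma$
because $D$ is symmetric.

As $\Gamma\ge0$, we may assume in \eqref{eq:psi} that
$\alpha\beta+\lambda>0$. Put $u=Dy-\alpha z$ and $w=Dz+\beta y$.
Expanding the squares gives, for every $j$,
\[
 \frac{y_j^2}\alpha+\frac{z_j^2}\beta
 =\frac1{a_j+\alpha\beta}\Bigl(\frac{u_j^2}\alpha+\frac{w_j^2}\beta\Bigr).
\]
Since $a_j+\alpha\beta=(\alpha\beta+\lambda)+(a_j-\lambda)$, the
Cauchy--Schwarz inequality gives
\[
 \frac{u_j^2}{a_j+\alpha\beta}
 \le\frac{(u_j+g_j)^2}{\alpha\beta+\lambda}+\frac{g_j^2}{a_j-\lambda},
\]
and likewise for $w_j$ and $h_j$. Summing over $j$ and using
\eqref{eq:squares}, we get
\[
 \frac1\alpha+\frac1\beta
 \le\frac{2\Gamma}{\alpha\beta+\lambda}
 +\frac{g^\top Rg}\alpha+\frac{h^\top Rh}\beta .
\]
Now use $1-\tr R=\psi(\lambda)$ and
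$1/\alpha+1/\beta\ge2/\sqrt{\alpha\beta}$.
\end{proof}

\begin{proposition}\label{prop:lower}
With $c_0=420^{-2}$,
\[
 \E\smin(D+G)\ge c_0\max\Bigl\{\frac1{64\sqrt\tau},\,\sigma\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $y$ be a minimizer for $\Phi_+(g,h)$, and let $z^\pm$ be a minimizer
for $\Phi_\pm(h,-g)$. Put $\alpha=\norm{Dy+g}$ and
$\beta_\pm=\norm{Dz^\pm+h}$. These numbers are almost surely positive,
because the image of the unit sphere under $D$ has measure zero. Thus
Lemma~\ref{lem:squares} applies to $(y,z^\pm)$ with $\Gamma=\Gamma_\pm$.
In particular $\Gamma_\pm\ge0$, so it is enough to bound $\Gamma_\pm$ on
an event of constant probability.

For $\lambda<a_1$, let $\mathcal E_\lambda$ be the event
\[
 g_1,h_1\in[\tfrac12,1],\qquad
 \sum_{j\ge2}\frac{g_j^2-1}{a_j-\lambda}\le0,\qquad
 \sum_{j\ge2}\frac{h_j^2-1}{a_j-\lambda}\le0.
\]
On $\mathcal E_\lambda$ we have $g^\top Rg\le\tr R$ and
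$h^\top Rh\le\tr R$. To bound its probability, let $Z$ be either of the
two sums. From $\E(g_j^2-1)^2=2$ and $\E(g_j^2-1)^4=60$ we get
$\E Z^4\le15(\E Z^2)^2$. H\"older's inequality, followed by $\E Z=0$ and
Cauchy--Schwarz, gives
\[
 \tfrac1{15}\E Z^2\le(\E|Z|)^2=4\bigl(\E Z\mathbf 1_{\{Z\le0\}}\bigr)^2
 \le4\,\E Z^2\;\Prob\{Z\le0\}.
\]
Hence $\Prob\{Z\le0\}\ge1/60$; for $n=1$ this is trivial. Since
$\Prob\{\frac12\le g_1\le1\}>1/7$, independence gives
$\Prob(\mathcal E_\lambda)\ge c_0$.

First let $0<\lambda<a_1$ with $\psi(\lambda)>0$. On
$\mathcal E_\lambda$, \eqref{eq:psi} gives
$\Gamma_+\ge2\sqrt\lambda\,\psi(\lambda)$. By \eqref{eq:gordon},
$\E\smin(D+G)\ge c_0\sigma$.

Next let $\lambda=-\tau$, so that $\psi(\lambda)=1/\tau$, and work on
$\mathcal E_{-\tau}$. This is where the hemispheres are used. Since
$y_1\ge0$ and $z_1^-\le0\le z_1^+$,
\[
 d_1y_1-\alpha z_1^-+g_1\ge\tfrac12,\qquad
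 d_1z_1^++\beta_+y_1+h_1\ge\tfrac12.
\]
Keeping only these coordinates in \eqref{eq:squares}, we obtain
\[
 \Gamma_-\ge\frac1{8\alpha},\qquad \Gamma_+\ge\frac1{8\beta_+}.
\]
If $\alpha$ or $\beta_+$ is at most $2\sqrt\tau$, then
$\Gamma_++\Gamma_-\ge1/(16\sqrt\tau)$. Otherwise $\alpha\beta_+>4\tau$,
and \eqref{eq:psi} gives
\[
 \Gamma_+\ge\frac{\alpha\beta_+-\tau}{\tau\sqrt{\alpha\beta_+}}
 \ge\frac{3\sqrt{\alpha\beta_+}}{4\tau}\ge\frac3{2\sqrt\tau}.
\]
Thus $\Gamma_++\Gamma_-\ge1/(16\sqrt\tau)$ almost surely on
$\mathcal E_{-\tau}$. Adding the two inequalities in \eqref{eq:gordon}
yields $4\,\E\smin(D+G)\ge c_0/(16\sqrt\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower}, inequality \eqref{eq:upper} and
Proposition~\ref{prop:zero} together give \eqref{eq:chain}. This proves
\eqref{eq:root} and shows that $\E\smin(A+G)\asymp\tau^{-1/2}+\sigma$.
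If $d_1=0$, then $\sigma=0$ and we are done.

Let $d_1>0$ and put $\lambda_*=\min\{a_1,\delta/v^2\}$, so that the last
term of \eqref{eq:explicit} is $\delta\sqrt{\lambda_*}$. For
$0<\lambda<a_1$,
\[
 \psi(\lambda)=\psi(0)-\lambda\sum_{i=1}^n\frac1{a_i(a_i-\lambda)}
 \le\delta-\lambda v^2.
\]
So $\psi(\lambda)>0$ forces $\lambda<\lambda_*$, and
$\sigma\le\delta\sqrt{\lambda_*}$. This settles the case $\delta=0$. If
$\delta>0$, then $\psi(0)=\delta$. At $\lambda=\lambda_*/4$ we have
$a_i-\lambda\ge3a_i/4$, and the same identity gives
$\psi(\lambda)\ge\delta-\frac43\lambda v^2\ge\frac23\delta$. Hence
$\sigma\ge\frac13\delta\sqrt{\lambda_*}$, and \eqref{eq:explicit}
follows.
\end{proof}

\end{document}
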